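\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{conclusion}{Conclusion}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[$k$-Point Density]{The $k$-Point Density Problem for M-Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markushevich basis, rank one density, atomic Boolean subspace
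lattice, summation method, spectral synthesis.}
\subjclass[2020]{47L35, 46B15, 47A15}

\begin{abstract}
An M-basis of a Hilbert space is $k$-point dense if the identity can be
approximated, at any $k$ vectors simultaneously, by finite rank operators
which are diagonal with respect to the basis. We prove that no two of these
conditions are equivalent, and that all of them together do not imply
ultraweak density. For M-bases of bandwidth $b$, the conditions do coincide
once $k$ reaches a threshold whose exact order is $\sqrt b$.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Much of the structure of a reflexive operator algebra can be read from its
rank one operators, provided that there are enough of them. In a nest algebra
they span an ultraweakly dense subspace \cite{Er}. For the algebra of a
commutative subspace lattice, density holds exactly when the lattice is
completely distributive, and it makes no difference whether the strong or the
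ultraweak topology is used (see \cite{LL} and \cite[Chapter 23]{Da}).

The basic non-commutative test case comes from the theory of bases. A sequence
$(x_n)$ in a Hilbert space $\cH$ is a \textit{Markushevich basis}, or
\textit{M-basis}, if it is complete and has a complete biorthogonal sequence
$(y_n)$. Let $\cA$ be the algebra of all bounded operators which have every
$x_n$ as an eigenvector. The rank one operators in $\cA$ are the non-zero
multiples of the idempotents $P_n\xi=\ip{\xi}{y_n}x_n$, and their linear span
$\cR$ is an ideal in $\cA$. The basis is \textit{$k$-point dense} if, for all
$\xi_1,\dots,\xi_k\in\cH$ and $\varepsilon>0$, there is $R\in\cR$ such that
\[
\|R\xi_i-\xi_i\|<\varepsilon,\qquad i=1,\dots,k.
\]
We call the basis \textit{strongly dense} or \textit{ultraweakly dense} if
$\cR$ is dense in $\cA$ in the corresponding topology; equivalently, if the
identity belongs to the closure of $\cR$. Strong density is the same as
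$k$-point density for every $k$, and we have the implications
\begin{equation}\label{e:chain}
\text{ultraweak}\Longrightarrow\text{strong}\Longrightarrow\cdots
\Longrightarrow\text{$3$-point}\Longrightarrow\text{$2$-point}
\Longrightarrow\text{$1$-point}.
\end{equation}

The two ends of this chain are familiar. The $1$-point dense bases are the
\textit{strong}, or \textit{hereditarily complete}, M-bases. They correspond
to the atomic Boolean subspace lattices with one dimensional atoms \cite{ALL},
and they govern spectral synthesis for compact operators \cite{Ma} (see also
\cite{BBB}). At the other end, ultraweak density is necessary for the
existence of a linear method which sums every formal series
$\sum\ip{\xi}{y_n}x_n$ to $\xi$. Conditions of this kind go back to Ruckle's
classification of biorthogonal sequences by their summability properties
\cite{Ru70,Ru74}. The survey \cite{La} describes how the questions about
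algebras and the questions about bases came together.

Here is what earlier work shows about reversing the implications in
\eqref{e:chain}.
\begin{enumerate}
\item An example of Larson and Wogen \cite{LW} (see also \cite{ALL}) is a
strong M-basis which is not strongly dense. It is tridiagonal with respect to
an orthonormal basis.
\item The tridiagonal bases modelled on this example were analyzed by Azoff and
Shehada \cite{AS} and by Katavolos, Lambrou and Papadakis \cite{KLP}. In this
family $2$-point density already implies ultraweak density. Thus these
examples separate only the last two conditions in \eqref{e:chain}.
\item Pyshkin \cite{Py} studied the $k$-point density problem for
band-diagonal bases, and found the same collapse at $k=2$ in a pentadiagonal
family. (The property called rank one density in \cite{Py} is equivalent to
ultraweak density.)
\item For bimodules over masas, Erdos, Katavolos and Shulman \cite{EKS} showed
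that the span of the rank one operators can be strongly dense without being
ultraweakly dense. This concerns a different class of operator spaces, and
does not decide the matter for M-bases.
\end{enumerate}

These results leave open whether $2$-point density always implies the stronger
conditions. To our knowledge, it has not been decided for any implication in
\eqref{e:chain}, other than the last, whether it can be reversed. In
section~\ref{s:construct} we prove that none of them can. For every $k$ there
is an M-basis which is $k$-point dense but not $(k+1)$-point dense, and there
is a strongly dense M-basis which is not ultraweakly dense. In
section~\ref{s:near} we move these examples as close to an orthonormal basis
as Bari's theorem allows, and we apply them to spectral synthesis. In
section~\ref{s:band} we explain why a collapse had to occur in (2) and (3). For
bases of bandwidth $b$ the chain always stabilizes, and in the worst case it
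does so at a value of $k$ comparable to $\sqrt b$. The upper estimate in that
section does not depend on the construction.

\subsection{Notation}\label{ss:not}
Hilbert spaces are complex and separable, and $x\otimes y^*$ is the operator
$\xi\mapsto\ip{\xi}{y}x$. For a trace class operator $S$ with singular values
$s_1(S)\ge s_2(S)\ge\cdots$, put
\[
E_r(S)=\sum_{i>r}s_i(S)
=\min\{\|S-F\|_1 \mid \operatorname{rank}F\le r\}.
\]
Our reference for singular values and for the Schatten classes $\cS_p$ is
\cite{GK}. If $(Q_j)$ and $(Q'_j)$ are two sequences, each consisting of
mutually orthogonal projections, then
\begin{equation}\label{e:pinch}
\sum_j\|Q_jSQ_j'\|_1\le\|S\|_1 .
\end{equation}
(For rank one $S$ this is the Cauchy--Schwarz inequality, and the general case
follows from the Schmidt expansion.) We write $a_+=\max\{a,0\}$.

An M-basis has \textit{bandwidth at most $b$} if there is an orthonormal basis
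$(e_i)$ such that $x_n$ and $y_n$ lie in $\spn\{e_i\mid |i-n|\le b\}$ for all
$n$.

The \textit{diagonal} of an operator $S$ with respect to an M-basis is the
sequence $\ip{Sx_n}{y_n}=\tr(SP_n)$. If $S$ is of trace class and its diagonal
is absolutely summable, let
\[
\delta(S)=\tr S-\sum_n\ip{Sx_n}{y_n}.
\]
Such an operator is called \textit{defective} if $\delta(S)\ne0$. An
\textit{obstruction} is a trace class operator with zero diagonal and with
trace $1$. Every obstruction is defective.

For $1\le k\le\infty$, let $\cH^{(k)}$ and $R^{(k)}$ denote the direct sums of
$k$ copies of $\cH$ and of $R$. The following duality is standard; compare
\cite{KLP,Py}.

\begin{lemma}\label{l:dual}
Let $1\le k\le\infty$. Every $\xi\in\cH^{(k)}$ lies in the closure of
$\cR^{(k)}\xi$ if and only if there is no obstruction of rank at most $k$. For
finite $k$ this is equivalent to $k$-point density, and for $k=\infty$ it is
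equivalent to ultraweak density.
\end{lemma}

\begin{proof}
A vector $\xi=(\xi_i)$ lies outside the closure of $\cR^{(k)}\xi$ exactly when
there is $\eta=(\eta_i)$, orthogonal to $\cR^{(k)}\xi$, with
$\ip{\xi}{\eta}=1$. The operator $S=\sum_i\xi_i\otimes\eta_i^*$ satisfies
$\tr(RS)=\ip{R^{(k)}\xi}{\eta}$ for every bounded $R$, so this says that $S$
is an obstruction. Every trace class operator of rank at most $k$ has such a
representation. The last assertion follows from the Hahn--Banach theorem,
since the ultraweakly continuous functionals are given by trace class
operators.
\end{proof}

A \textit{linear summation method} for the basis is a scalar matrix $(c_{in})$
such that, for every $\xi$, the series $\sum_nc_{in}P_n\xi$ converges for each
$i$ and its sum tends to $\xi$ as $i\to\infty$. A strongly convergent sequence
of operators is bounded and therefore converges ultraweakly. Using this twice,
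we see that a basis with a linear summation method is ultraweakly dense.

\section{Separating the Density Conditions}\label{s:construct}

Our main result is the following.

\begin{theorem}\label{t:main}
None of the implications in \eqref{e:chain} can be reversed. More precisely:
\begin{enumerate}
\item for each $k\ge1$ there is an M-basis, of bandwidth at most $2(k+2)^2$,
which is $k$-point dense but not $(k+1)$-point dense;
\item there is an M-basis which is strongly dense but not ultraweakly dense.
In particular, it has no linear summation method.
\end{enumerate}
\end{theorem}

Both parts are special cases of a theorem which prescribes how far an
obstruction must be from the operators of rank $r$.

\begin{theorem}\label{t:rate}
Let $(d_m)_{m\ge1}$ be a sequence of positive integers and let $(w_m)_{m\ge1}$
be a summable sequence of positive numbers. There is an M-basis with the
following properties.
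\begin{enumerate}
\item It has an obstruction $T$ such that
\[
E_r(T)\le\sum_{m\ge1}w_m\Bigl(1-\frac r{d_m}\Bigr)_+
\qquad\text{for all } r\ge1.
\]
\item For each defective operator $S$ there is an $m_0$ such that
\[
E_r(S)\ge\frac{|\delta(S)|}{2}\sum_{m\ge m_0}w_m\Bigl(1-\frac r{d_m}\Bigr)_+
\qquad\text{for all } r\ge1.
\]
\item If $d_m=d$ for all $m$, its bandwidth is at most $2(d+1)^2$.
\end{enumerate}
\end{theorem}

Like the examples in \cite{LW,AS,KLP,Py}, the basis is assembled from a chain
of triangular blocks with large off-diagonal entries. As in \cite{Py}, we
follow along this chain the difference between a partial sum of the diagonal
of $S$ and a partial trace of $S$. The new ingredient is the block itself. It
contains $d^2-1$ rank one idempotents whose role is to force a $d\times d$
corner of $S$ to be nearly a scalar matrix. When $S$ is defective the scalar is
not zero, and so the corner has full rank.

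\begin{proof}[Proof of Theorem~\ref{t:rate}]
The first three facts below concern a single block, and the remaining ones
concern the chain. To begin with, fix an integer $d\ge1$. The index $\alpha$
runs from $1$ to $d^2-1$.

\begin{fact}\label{f:span}
There are vectors $u_\alpha,v_\alpha\in\bC^d$ with
$\ip{u_\alpha}{v_\alpha}=0$, and a constant $c_d$, such that every $d\times d$
matrix $z$ satisfies
\[
\Bigl\|z-\frac{\tr z}{d}\,I\Bigr\|_1
\le c_d\sum_\alpha|\ip{zu_\alpha}{v_\alpha}|.
\]
\end{fact}

\begin{proof}
Let $e_1,\dots,e_d$ be the standard basis. Take the pairs $(e_i,e_j)$ with
$i\ne j$ and the pairs $(e_i+e_d,\,e_i-e_d)$ with $i<d$. The right hand sum is
a seminorm in $z$. It vanishes exactly when $z$ is diagonal with equal diagonal
entries. Thus both sides define norms on the finite dimensional space
$M_d/\bC I$.
\end{proof}

Let $\cK=U\oplus W\oplus V$, where $U$ and $V$ are copies of $\bC^d$ and $W$
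has an orthonormal basis $(f_\alpha)$. Define $A\colon W\to U$ by
$Af_\alpha=u_\alpha$. For $t\ge1$, define operators on $\cK$ by
\begin{gather*}
L=\begin{pmatrix} I&-tA&t^2I\\0&0&0\\0&0&0\end{pmatrix},\qquad
G=\frac1{dt^2}\begin{pmatrix}0&0&0\\0&0&0\\I&0&0\end{pmatrix},\\
p_\alpha=(tu_\alpha,f_\alpha,0)\otimes(0,f_\alpha,tv_\alpha)^*,\qquad
L'=I-L-\sum_\alpha p_\alpha .
\end{gather*}
We call $\cK$, together with these operators, a \textit{block of type
$(d,t)$}. If $S=(S_{ij})_{i,j=1}^3$ is any operator on $\cK$, then
\begin{align}
\tr(SL)&=t^2\tr S_{31}-t\tr(S_{21}A)+\tr S_{11},\label{e:trL}\\
\tr(Sp_\alpha)&=t^2\ip{S_{31}u_\alpha}{v_\alpha}
+t\ip{S_{21}u_\alpha}{f_\alpha}\label{e:trp}\\
&\qquad+t\ip{S_{32}f_\alpha}{v_\alpha}+\ip{S_{22}f_\alpha}{f_\alpha}.\notag
\end{align}

\begin{fact}\label{f:block}
The operators $L$, $L'$ and $p_\alpha$ are idempotents, and the product of any
two different ones is zero. Both $L$ and $L'$ have rank $d$. Moreover,
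\[
\tr G=0,\qquad \tr(GL)=1,\qquad \tr(Gp_\alpha)=0,\qquad \tr(GL')=-1.
\]
\end{fact}

\begin{proof}
The inner product of $(tu_\beta,f_\beta,0)$ with $(0,f_\alpha,tv_\alpha)$ is
$\delta_{\alpha\beta}$, so $p_\alpha p_\beta=\delta_{\alpha\beta}p_\alpha$.
The operator $L$ is an idempotent with range $U$. It annihilates
$(tu_\alpha,f_\alpha,0)$, and $p_\alpha$ annihilates $U$. Hence
$Lp_\alpha=p_\alpha L=0$, and the assertions about the products and the rank of
$L'$ follow. Clearly $\tr G=0$. The next two traces are given by \eqref{e:trL}
and \eqref{e:trp}, and the last is obtained by subtraction.
\end{proof}

\begin{fact}\label{f:ineq}
There is a constant $C_d$, independent of $t$, with the following property. If
$S$ and $F$ are operators on a block of type $(d,t)$ and
$\operatorname{rank}F\le r<d$, then
\[
\Bigl(1-\frac rd\Bigr)|\tr(SL)|\le t^2\|S-F\|_1
+C_d\Bigl(\sum_\alpha|\tr(Sp_\alpha)|+t\|S\|_1\Bigr).
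\]
\end{fact}

\begin{proof}
Put $z=t^2S_{31}$ and $\gamma=\tr(SL)$. Since $t\ge1$, formulas \eqref{e:trL}
and \eqref{e:trp} give a constant $c'_d$, depending only on $d$, such that
\[
|\tr z-\gamma|\le c_d't\|S\|_1,\qquad
\sum_\alpha|\ip{zu_\alpha}{v_\alpha}|
\le\sum_\alpha|\tr(Sp_\alpha)|+c_d't\|S\|_1.
\]
By Fact~\ref{f:span} and the triangle inequality,
\[
\Bigl\|z-\frac\gamma d\,I\Bigr\|_1
\le C_d\Bigl(\sum_\alpha|\tr(Sp_\alpha)|+t\|S\|_1\Bigr)
\]
for a suitable $C_d$. The matrix $t^2F_{31}$ has rank at most $r$. Therefore
\[
\Bigl(1-\frac rd\Bigr)|\gamma|=E_r\Bigl(\frac\gamma d\,I\Bigr)
\le\Bigl\|\frac\gamma d\,I-t^2F_{31}\Bigr\|_1
\le\Bigl\|\frac\gamma d\,I-z\Bigr\|_1+t^2\|S-F\|_1. \qedhere
\]
\end{proof}

Next we build the chain. For each $m$, choose a positive integer $N_m$ so large
that $t_m=(N_m/w_m)^{1/2}$ satisfies
\begin{equation}\label{e:choice}
t_m\ge1\qquad\text{and}\qquad \frac{C_{d_m}}{t_m}\le\frac{w_m}{m\,d_m}.
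\end{equation}
Divide $\bN$ into consecutive intervals $J_1,J_2,\dots$, where $J_m$ has $N_m$
elements. For $j\in J_m$, let $\cK_j=U_j\oplus W_j\oplus V_j$ be a block of
type $(d_m,t_m)$, with operators $L_j$, $L_j'$, $p_{j,\alpha}$ and $G_j$. Let
$\cK_0$ be spanned by a unit vector $\zeta$, and let $L_0'$ be the identity on
$\cK_0$. Set
\[
\cH=\bigoplus_{j\ge0}\cK_j,
\]
and extend all of these operators by zero to $\cH$. Let $\Pi_j$ be the
orthogonal projection onto $\cK_0\oplus\dots\oplus\cK_j$. The compression of an
operator $S$ to $\cK_j$ is denoted by $S_j$.

Neighbouring blocks are joined by the idempotents $q_j=L'_{j-1}+L_j$, $j\ge1$.
Consider the list
\begin{equation}\label{e:list}
q_1,\ (p_{1,\alpha})_\alpha,\ q_2,\ (p_{2,\alpha})_\alpha,\ q_3,\ \dots
\end{equation}

\begin{fact}\label{f:list}
The terms of \eqref{e:list} are finite rank idempotents, and the product of any
two different ones is zero. The sum of the terms up to and including $q_j$ is
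$\Pi_{j-1}+L_j$.
\end{fact}

\begin{proof}
The first assertion follows from Fact~\ref{f:block}. For the second, use
induction on $j$. We have $q_1=\Pi_0+L_1$, and
$L_j+\sum_\alpha p_{j,\alpha}+L_j'=\Pi_j-\Pi_{j-1}$.
\end{proof}

\begin{fact}\label{f:T}
There is a trace class operator $T$ which satisfies the estimate in
\textup{(1)}, has trace $1$, and has $\tr(Tq)=0$ for every term $q$ of
\eqref{e:list}.
\end{fact}

\begin{proof}
For $j\in J_m$, let $a_{j,i}$ and $b_{j,i}$, $1\le i\le d_m$, be the standard
bases of $U_j$ and $V_j$. For $i\ge1$ put
\[
g_i=\sum_{m:\,d_m\ge i}\ \sum_{j\in J_m}\frac{b_{j,i}}{t_m\sqrt{d_m}},\qquad
h_i=\sum_{m:\,d_m\ge i}\ \sum_{j\in J_m}\frac{a_{j,i}}{t_m\sqrt{d_m}}.
\]
Since $N_m/t_m^2=w_m$, we have
$\|g_i\|^2=\|h_i\|^2=\sum_{m:\,d_m\ge i}w_m/d_m$. Hence, for $r\ge0$,
\[
\sum_{i>r}\|g_i\|\,\|h_i\|=\sum_mw_m\Bigl(1-\frac r{d_m}\Bigr)_+<\infty.
\]
It follows that
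\[
T=(\zeta-g_1)\otimes(\zeta+h_1)^*-\sum_{i\ge2}g_i\otimes h_i^*
\]
is of trace class and satisfies the estimate in (1). Its compressions are
$T_0=L_0'$ and $T_j=-G_j$ for $j\ge1$. In particular, $\tr T=1$. Each term $q$
of \eqref{e:list} is reduced by all the $\cK_j$, so $\tr(Tq)$ depends only on
these compressions. By Fact~\ref{f:block}, $\tr(Tp_{j,\alpha})=0$ and
\[
\tr(Tq_j)=\tr(T_{j-1}L'_{j-1})+\tr(T_jL_j)=1-1=0. \qedhere
\]
\end{proof}

\begin{fact}\label{f:split}
There is an M-basis for which $T$ is an obstruction, and for which the terms of
\eqref{e:list} are, in order, the sums of consecutive groups of the idempotents
$P_n$.
\end{fact}

\begin{proof}
An operator of trace zero on a finite dimensional Hilbert space has zero
diagonal in some orthonormal basis. Indeed, its numerical range is convex and
so contains $0$; this gives the first vector, and one continues with the
compression to the orthogonal complement.

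Let $q$ be a term of \eqref{e:list}. The restriction of $qT$ to $\Ran q$ has
trace $\tr(Tq)=0$. Choose an orthonormal basis $(z_i)$ of $\Ran q$ with
$\ip{qTz_i}{z_i}=0$. The pairs $(z_i,q^*z_i)$ are biorthogonal, and
\[
\sum_iz_i\otimes(q^*z_i)^*=q,\qquad \ip{Tz_i}{q^*z_i}=0.
\]
Enumerate all of these pairs as $(x_n,y_n)$, following the order of
\eqref{e:list}. Pairs which come from different terms are biorthogonal, by
Fact~\ref{f:list}. Both $\Pi_j+L_{j+1}$ and its adjoint fix every vector in
$\Ran\Pi_j$. By Fact~\ref{f:list} again, $\Ran\Pi_j$ lies in $\spn\{x_n\}$ and
in $\spn\{y_n\}$. Thus both sequences are complete.
\end{proof}

\begin{conclusion}\label{c:A}
This M-basis has properties \textup{(1)} and \textup{(3)}.
\end{conclusion}

\begin{proof}
Only (3) remains to be checked. Enumerate orthonormal bases of
$\cK_0,\cK_1,\dots$ in succession as $(e_i)$. Let
$\nu_j=\operatorname{rank}\Pi_j$ and $\nu_{-1}=0$. Suppose that $(x_n,y_n)$
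comes from $q_j$ or from some $p_{j,\alpha}$. Then $x_n$ and $y_n$ lie in
\[
\cK_{j-1}\oplus\cK_j=\spn\{e_i\mid\nu_{j-2}<i\le\nu_j\}.
\]
The terms which precede $q_j$ add up to $\Pi_{j-1}-L'_{j-1}$, which has rank at
least $\nu_{j-2}$. Those which precede $q_{j+1}$ add up to $\Pi_j-L_j'$, which
has rank at most $\nu_j$. Hence $\nu_{j-2}<n\le\nu_j$ as well. Finally,
$\nu_j-\nu_{j-2}\le2(d^2+2d-1)\le2(d+1)^2$.
\end{proof}

\begin{fact}\label{f:flux}
If $S$ is defective, then $\tr(S_jL_j)\to-\delta(S)$ as $j\to\infty$.
\end{fact}

\begin{proof}
We have $\tr(S_jL_j)=\tr\bigl(S(\Pi_{j-1}+L_j)\bigr)-\tr(S\Pi_{j-1})$. By
Facts~\ref{f:list} and \ref{f:split}, the first term on the right is a partial
sum of the diagonal of $S$. The second term tends to $\tr S$.
\end{proof}

\begin{conclusion}\label{c:B}
The M-basis has property \textup{(2)}.
\end{conclusion}

\begin{proof}
Let $S$ be defective. Put $\delta=|\delta(S)|$ and
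$M=\|S\|_1+\sum_n|\ip{Sx_n}{y_n}|$. Each $p_{j,\alpha}$ is one of the $P_n$,
so \eqref{e:pinch} gives
\[
\sum_{j\ge1}\Bigl(\sum_\alpha|\tr(S_jp_{j,\alpha})|+\|S_j\|_1\Bigr)\le M.
\]
By Fact~\ref{f:flux}, we may choose $m_0\ge4M/\delta$ so that
$|\tr(S_jL_j)|\ge\frac34\delta$ whenever $j\in J_m$ and $m\ge m_0$.

Let $F$ be an operator on $\cH$ of rank at most $r$, and let $m\ge m_0$ be such
that $d_m>r$. Apply Fact~\ref{f:ineq} to $S_j$ and $F_j$, add over $j\in J_m$,
and divide by $t_m^2=N_m/w_m$. The result is
\[
\frac34\,\delta\,w_m\Bigl(1-\frac r{d_m}\Bigr)
\le\sum_{j\in J_m}\|S_j-F_j\|_1+\frac{C_{d_m}M}{t_m}.
\]
Since $1/d_m\le1-r/d_m$, condition \eqref{e:choice} shows that
\[
\frac{C_{d_m}M}{t_m}\le\frac Mm\cdot\frac{w_m}{d_m}
\le\frac14\,\delta\,w_m\Bigl(1-\frac r{d_m}\Bigr).
\]
Consequently,
\[
\sum_{j\in J_m}\|S_j-F_j\|_1\ge\frac\delta2\,w_m\Bigl(1-\frac r{d_m}\Bigr)_+.
\]
This inequality is trivially true when $d_m\le r$. Add over $m\ge m_0$, apply
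\eqref{e:pinch} to $S-F$, and take the minimum over $F$.
\end{proof}

Conclusions~\ref{c:A} and \ref{c:B} together give the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:rate} with $w_m=2^{-m}$. For (1), take $d_m=k+1$. Then
$E_{k+1}(T)=0$, while $E_k(S)>0$ for every obstruction $S$. So there is an
obstruction of rank $k+1$ and none of smaller rank. For (2), take $d_m=m$. Then
there is an obstruction, but every obstruction $S$ has $E_r(S)>0$ for all $r$
and hence has infinite rank. In both cases Lemma~\ref{l:dual} completes the
argument.
\end{proof}

Other choices of the parameters show that there is a whole scale of distinct
conditions between strong and ultraweak density.

\begin{corollary}\label{c:schatten}
Let $0<p<1$. There is an M-basis such that
\[
\tr S=\sum_n\ip{Sx_n}{y_n}
\]
for every $S\in\cS_p$ for which the series converges absolutely, but which has
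an obstruction belonging to $\cS_q$ for every $q>p$.
\end{corollary}

\begin{proof}
Put $\theta=1/p-1$, and take $d_m=2^m$ and $w_m=2^{-m\theta}$. Then
\[
r\,s_{2r}(T)\le E_r(T)\le\sum_{2^m>r}2^{-m\theta}=O(r^{-\theta}).
\]
Thus $s_i(T)=O(i^{-1/p})$, and $T\in\cS_q$ for all $q>p$. If $S\in\cS_p$, then
$s_i(S)=o(i^{-1/p})$, so $E_r(S)=o(r^{-\theta})$. A defective operator, on the
other hand, satisfies $E_r(S)\ge\frac14|\delta(S)|(2r)^{-\theta}$ when
$r=2^{m-1}$ and $m\ge m_0$.
\end{proof}

Recall that the \textit{$r$-th Kolmogorov width} of a compact set
$Z\subseteq\cH$ is the infimum of $\sup_{\xi\in Z}\|\xi-Q\xi\|$ over the
orthogonal projections $Q$ of rank at most $r$.

\begin{corollary}\label{c:width}
Let $(\rho_r)$ be any sequence of positive numbers which tends to zero. There
is an M-basis which is not ultraweakly dense, although the identity can be
approximated uniformly by elements of $\cR$ on every compact set whose
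Kolmogorov widths are $O(\rho_r)$.
\end{corollary}

\begin{proof}
Choose $r_1<r_2<\cdots$ with $\rho_{r_m}\le4^{-m}$, and take $d_m=2r_m$ and
$w_m=2^{-m}$. The resulting basis has an obstruction. Every obstruction $S$
satisfies $E_{r_m}(S)\ge2^{-m-2}$ for large $m$, so $E_r(S)$ is not
$O(\rho_r)$.

Suppose that approximation fails on a compact set $Z$ whose widths are
$O(\rho_r)$. By the Hahn--Banach theorem, there are a constant $c$ and a linear
functional $\phi$ on $\cB(\cH)$ such that
\[
\phi|_{\cR}=0,\qquad\phi(I)=1,\qquad
|\phi(X)|\le c\sup_{\xi\in Z}\|X\xi\|.
\]
Choose projections $Q_r$ of rank at most $r$ with
$\sup_{\xi\in Z}\|\xi-Q_r\xi\|=O(\rho_r)$, and let $\phi_r(X)=\phi(XQ_r)$. Then
$\|\phi-\phi_r\|=O(\rho_r)$. If $(z_i)$ is an orthonormal basis of $\Ran Q_r$,
then $\phi_r(X)=\sum_i\phi(Xz_i\otimes z_i^*)=\sum_i\ip{Xz_i}{\eta_i}$ for
suitable vectors $\eta_i$. Thus $\phi_r$ is given by an operator of rank at
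most $r$. The trace class embeds isometrically as a closed subspace of
$\cB(\cH)^*$, so $\phi$ is given by a trace class operator $S$ with
$E_r(S)=O(\rho_r)$. But $S$ is an obstruction, which is impossible.
\end{proof}

\section{Nearly Orthonormal Bases and Spectral Synthesis}\label{s:near}

In the construction above, no bound is imposed on the norms of the idempotents
$P_n$. It is natural to ask whether the phenomenon persists for better behaved
bases. There is a limit to what can be asked: by Bari's theorem
\cite[Chapter VI]{GK}, an M-basis with $\sum\|x_n-e_n\|^2<\infty$ for some
orthonormal basis $(e_n)$ is a Riesz basis, and so is ultraweakly dense. We
show that every weaker rate of approach is compatible with our examples.

Dovbysh, Nikolski and Sudakov \cite{DNS} showed that closeness to an
orthonormal system is compatible with the failure of $1$-point density. The
device used below, spreading one vector over many orthogonal directions, is in
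the spirit of \cite{DNS} and of Ovsepian and Pe\l czy\'nski \cite{OP}. We need
it to preserve positive properties as well as negative ones. This is the reason
why Theorem~\ref{t:rate} treats all defective operators and not just
obstructions.

\begin{proposition}\label{p:spread}
Let $(x_i)$ be an M-basis of $\cH_0$ with biorthogonal sequence $(y_i)$. Let
$(e_n)$ be an orthonormal basis of $\cH$, and let $\varepsilon_n>0$ satisfy
$\sum\varepsilon_n^2=\infty$. Then there are an isometric embedding of $\cH_0$
in $\cH$ and an M-basis $(\tilde x_n)$ of $\cH$, with biorthogonal sequence
$(\tilde y_n)$, such that:
\begin{enumerate}
\item $\|\tilde x_n-e_n\|\le\varepsilon_n$ and
$\|\tilde y_n-e_n\|\le\varepsilon_n$ for all $n$;
\item if $T$ is an obstruction for $(x_i)$, then $T\oplus0$ is an obstruction
for $(\tilde x_n)$;
\item if $S$ is defective for $(\tilde x_n)$, then its compression $S_0$ to
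$\cH_0$ is defective for $(x_i)$, and $\delta(S_0)=\delta(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(f_i)$ be an orthonormal basis of $\cH_0$. Divide $\bN$ into consecutive
non-empty finite intervals $I_i$, so long that
\[
\sigma_i=\Bigl(\sum_{n\in I_i}\varepsilon_n^2\Bigr)^{1/2}
\ge\max\{\|x_i-f_i\|,\|y_i-f_i\|\}.
\]
For $n\in I_i$ put $c_n=\varepsilon_n/\sigma_i$. Embed $\cH_0$ in $\cH$ by
identifying $f_i$ with the unit vector $\sum_{n\in I_i}c_ne_n$, and let $Q$ be
the projection onto $\cH_0^\perp$. For $n\in I_i$ we have $Qe_n=e_n-c_nf_i$.
Define
\[
\tilde x_n=Qe_n+c_nx_i,\qquad \tilde y_n=Qe_n+c_ny_i.
\]
Then $\tilde x_n-e_n=c_n(x_i-f_i)$ and $\tilde y_n-e_n=c_n(y_i-f_i)$, which
gives (1). If $n\in I_i$ and $n'\in I_{i'}$, then
\[
\ip{\tilde x_n}{\tilde y_{n'}}
=\ip{Qe_n}{Qe_{n'}}+c_nc_{n'}\ip{f_i}{f_{i'}}=\ip{e_n}{e_{n'}}.
\]
Since $\sum_{n\in I_i}c_nQe_n=Qf_i=0$, the span of the $\tilde x_n$ contains
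every $x_i$, and hence every $Qe_n$. So $(\tilde x_n)$ is complete, and the
same argument applies to $(\tilde y_n)$. Assertion (2) follows from
$\ip{(T\oplus0)\tilde x_n}{\tilde y_n}=c_n^2\ip{Tx_i}{y_i}$.

Let $Q_i$ be the projection onto $\spn\{e_n\mid n\in I_i\}\ominus\bC f_i$.
Using $Qf_i=0$ once more, we find that
$\sum_{n\in I_i}\tilde x_n\otimes\tilde y_n^*=Q_i+x_i\otimes y_i^*$. Therefore
\[
\ip{S_0x_i}{y_i}=\sum_{n\in I_i}\ip{S\tilde x_n}{\tilde y_n}-\tr(SQ_i).
\]
If $S$ is defective, the right hand side is absolutely summable in $i$, by
\eqref{e:pinch}. Since $\sum_i\tr(SQ_i)=\tr(SQ)=\tr S-\tr S_0$, summation over
$i$ gives (3).
\end{proof}

\begin{theorem}\label{t:near}
Let $(e_n)$ be an orthonormal basis and let $\varepsilon_n>0$ satisfy
$\sum\varepsilon_n^2=\infty$. If the assertion about bandwidth is omitted, the
bases in Theorem~\ref{t:main} and in Corollaries~\ref{c:schatten} and
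\ref{c:width} can be chosen so that $\|x_n-e_n\|\le\varepsilon_n$ and
$\|y_n-e_n\|\le\varepsilon_n$ for all $n$. In particular, they can be chosen so
that $\|P_n\|\to1$.
\end{theorem}

\begin{proof}
We have $E_r(T\oplus0)=E_r(T)$ and $E_r(S)\ge E_r(S_0)$. Hence properties (1)
and (2) of Theorem~\ref{t:rate} pass to the basis given by
Proposition~\ref{p:spread}. Apart from the bandwidth, the three results were
deduced from these two properties alone. For the last assertion, take
$\varepsilon_n=n^{-1/2}$.
\end{proof}

An operator \textit{admits spectral synthesis} if each of its closed invariant
subspaces is the closed span of the root vectors which it contains. The case
$k=1$ of the next lemma goes back to Markus \cite{Ma}.

\begin{lemma}\label{l:synth}
Given an M-basis, choose $\lambda_1>\lambda_2>\cdots>0$ with
$\sum\lambda_n\|P_n\|<\infty$, and let $K=\sum\lambda_nP_n$. For
$1\le k\le\infty$, the operator $K^{(k)}$ admits spectral synthesis if and only
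if the basis has no obstruction of rank at most $k$.
\end{lemma}

\begin{proof}
The powers of $K/\lambda_1$ converge in norm to $P_1$. Repeating this with
$K-\lambda_1P_1$, and so on, we see that $K$ and $\cR$ generate the same norm
closed algebra. Hence $K^{(k)}$ and $\cR^{(k)}$ have the same invariant
subspaces. If $(K^{(k)}-\lambda)^s\xi=0$, then
$(\lambda_n-\lambda)^sP_n^{(k)}\xi=0$ for all $n$. As $(y_n)$ is complete, the
root vectors of $K^{(k)}$ are precisely the non-zero vectors in the spaces
$\Ran P_n^{(k)}$.

If there is no obstruction of rank at most $k$, then Lemma~\ref{l:dual} shows
that every $\xi$ lies in the closed span of the vectors $P_n^{(k)}\xi$. These
vectors belong to every invariant subspace which contains $\xi$, so synthesis
holds. Conversely, assume synthesis and let $\mathcal M$ be the closure of
$\bC\xi+\cR^{(k)}\xi$. Since $P_n^{(k)}\mathcal M=\bC P_n^{(k)}\xi$, every root
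vector in $\mathcal M$ belongs to $\cR^{(k)}\xi$. Thus $\xi$ lies in the
closure of $\cR^{(k)}\xi$, and Lemma~\ref{l:dual} applies again.
\end{proof}

\begin{corollary}\label{c:synth}
For each $k\ge1$ there is an injective trace class operator $K$ such that
$K^{(k)}$ admits spectral synthesis and $K^{(k+1)}$ does not. There is also one
for which $K^{(k)}$ admits spectral synthesis for every finite $k$ and
$K^{(\infty)}$ does not.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:synth} to the bases of Theorem~\ref{t:main}.
\end{proof}

\section{Bases of Finite Bandwidth}\label{s:band}

The bases in the first part of Theorem~\ref{t:main} are band-diagonal, but
their bandwidth grows like $k^2$. We now show that this growth cannot be
avoided, and that no band-diagonal basis can have the properties in the second
part of that theorem.

The plan is to cut an obstruction into pieces of size comparable to the
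bandwidth, to lower the rank of each piece, and then to let distant pieces
share the same few rank one summands. The second step is the rank reduction
argument of Barvinok \cite{Ba} and Pataki \cite{Pa}. We give the short proof in
the form which we need.

\begin{lemma}\label{l:reduce}
Let $\phi_1,\dots,\phi_m$ be linear functionals on the operators on a finite
dimensional Hilbert space. For every operator $T$ on that space there is an
operator $S$ such that $\phi_i(S)=\phi_i(T)$ for all $i$,
$\|S\|_1\le\|T\|_1$, and $\operatorname{rank}S\le\sqrt{2m}$.
\end{lemma}

\begin{proof}
Among the operators with the first two properties, choose $S$ of least rank,
say $r$. Write $S=XDY^*$, where $X$ and $Y$ are isometries defined on $\bC^r$
and $D$ is positive definite. The Hermitian $r\times r$ matrices form a real
vector space of dimension $r^2$. If $r^2>2m$, there is a Hermitian $H\ne0$ with
$\phi_i(XHY^*)=0$ for all $i$. After a change of sign, we may assume that
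$\tr H\le0$. Then $H$ has a negative eigenvalue, so $D+sH$ is positive
semidefinite and singular for some $s>0$. The operator $X(D+sH)Y^*$ gives the
same values to the $\phi_i$, has trace norm $\tr(D+sH)\le\|S\|_1$, and has rank
less than $r$. This contradicts the choice of $S$.
\end{proof}

\begin{proposition}\label{p:band}
Let $b\ge1$. If an M-basis of bandwidth at most $b$ has an obstruction, then it
has an obstruction of rank at most $3\sqrt{12b+2}$.
\end{proposition}

\begin{proof}
Let $(e_i)$ be as in the definition of bandwidth, and let $T$ be an
obstruction. Divide $\bN$ into consecutive intervals $I_1,I_2,\dots$ with $2b$
elements each. Let $Q_l$ be the projection onto $\spn\{e_i\mid i\in I_l\}$, and
put
\[
T_l=Q_lTQ_l+Q_lTQ_{l+1}+Q_{l+1}TQ_l.
\]
By \eqref{e:pinch}, $\sum_l\|T_l\|_1\le3\|T\|_1$. Also, $\sum_l\tr T_l=1$. Each
interval $[n-b,n+b]$ meets at most two of the $I_l$, and these are adjacent.
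Hence
\[
\sum_l\ip{T_lx_n}{y_n}=\ip{Tx_n}{y_n}=0\qquad\text{for all }n.
\]

Regard $T_l$ as an operator on $\cH_l=\Ran(Q_l+Q_{l+1})$. There are at most
$6b$ indices $n$ for which $[n-b,n+b]$ meets $I_l\cup I_{l+1}$. For all other
$n$, the functional $S\mapsto\ip{Sx_n}{y_n}$ vanishes on the operators on
$\cH_l$. Apply Lemma~\ref{l:reduce} to the remaining functionals and the trace.
We obtain an operator $S_l$ on $\cH_l$, of rank at most
$r=\lfloor\sqrt{12b+2}\rfloor$, such that
\[
\|S_l\|_1\le\|T_l\|_1,\qquad \tr S_l=\tr T_l,\qquad
\ip{S_lx_n}{y_n}=\ip{T_lx_n}{y_n}\quad\text{for all }n.
\]
Factor $S_l=X_lY_l^*$, where $X_l,Y_l\colon\bC^r\to\cH_l$ both have
Hilbert--Schmidt norm $\|S_l\|_1^{1/2}$.

Fix $c\in\{0,1,2\}$. The spaces $\cH_l$ with $l\equiv c\pmod3$ are mutually
orthogonal, so the series
\[
X^{[c]}=\sum_{l\equiv c}X_l,\qquad Y^{[c]}=\sum_{l\equiv c}Y_l
\]
converge in Hilbert--Schmidt norm. The operator $S^{[c]}=X^{[c]}(Y^{[c]})^*$
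has rank at most $r$, and $\tr S^{[c]}=\sum_{l\equiv c}\tr S_l$. Any two of the
sets $I_l\cup I_{l+1}$ with $l\equiv c$ have at least $2b$ integers between
them, so $[n-b,n+b]$ meets at most one of these sets. Therefore
\[
\ip{S^{[c]}x_n}{y_n}=\ip{(Y^{[c]})^*x_n}{(X^{[c]})^*y_n}
=\sum_{l\equiv c}\ip{S_lx_n}{y_n}.
\]
It follows that $S^{[0]}+S^{[1]}+S^{[2]}$ is an obstruction of rank at most
$3r$.
\end{proof}

\begin{theorem}\label{t:band}
For $b\ge1$, let $\kappa(b)$ be the least positive integer $k$ such that every
$k$-point dense M-basis of bandwidth at most $b$ is ultraweakly dense. Then
$\kappa(b)$ is finite, and
\[
\sqrt{b/2}-2<\kappa(b)\le12\sqrt b .
\]
In particular, strong density and ultraweak density are equivalent for every
M-basis of finite bandwidth.
\end{theorem}

\begin{proof}
Since $3\sqrt{12b+2}\le12\sqrt b$, the upper bound follows from
Proposition~\ref{p:band} and Lemma~\ref{l:dual}. For the lower bound, put
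$k=\lfloor\sqrt{b/2}\rfloor-2$. If $k\ge1$, then $2(k+2)^2\le b$, and
Theorem~\ref{t:main} shows that $\kappa(b)\ge k+1$. The same inequality is
trivial if $k\le0$. In either case, $\kappa(b)\ge k+1>\sqrt{b/2}-2$.
\end{proof}

\begin{remark}
Theorem~\ref{t:band} determines the order of growth of $\kappa(b)$ but not its
exact value. We have not tried to optimize either constant.
\end{remark}

\end{document}
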